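\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gaussian fluctuations of random hives on a polygon with prescribed boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by the question of how a typical hive fluctuates once its whole boundary is fixed, we study uniformly random hives of size $n$ on a triangulated polygon with $K$ sides. Integer hives of this kind count the invariants in a tensor product of $K$ representations of $U(n)$. Real hives describe $K$ Hermitian matrices with given spectra and sum zero. We allow arbitrary deterministic boundary data of comparable spread, with no smoothness assumption, and require that $K$ exceed a constant independent of $n$. We show that joint cumulants of order $\ell$ of polynomial statistics on the diagonals of the polygon equal
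$$n^{2-\ell}\left(\mathfrak c+O(n^{-2})\right).$$
Consequently the diagonals have limit shapes and jointly Gaussian fluctuations. The same holds for traces of all words in $K$ randomly rotated matrices conditioned to have sum zero. When $K$ tends to infinity with $n$, however slowly, the fluctuations along a fan of diagonals converge to a Gaussian free field with its first mode removed. The case $K=3$ is not covered.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from tensor products and Horn's problem}

A hive of size $n$ is a function on the vertices of a triangle of side $n$ in the equilateral lattice whose piecewise linear extension is concave. Its increments along the three sides are monotone vectors $\lambda,\mu,\nu$. Knutson and Tao showed that the number of integer hives with this boundary is the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ \cite{KT1}. They also showed that the volume of the polytope of real hives gives the density of the spectrum of a sum of two randomly rotated Hermitian matrices \cite{KT2}.

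For more factors or summands one triangulates a polygon and puts a hive in each triangle, with matching values along the diagonals. The integer configurations count the invariants in $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^K}$. In the real case, the diagonals carry the spectra of partial sums in a random solution of Horn's equation $X_1+\dots+X_K=0$.

Narayanan \cite{Nar} began the study of large random hives by proving concentration under periodic boundary conditions, for certain average Hessians. Narayanan and Sheffield \cite{NS} proved a large deviation principle. Concentration and a limit shape for GUE boundary data were obtained in \cite{NST,Nar2}, and Narayanan and Vu \cite{NV} recently proved that the surface tension is strictly convex. These results concern the leading order of a hive and do not identify the law of its fluctuations.

Fluctuations along the diagonals are understood when one side of the polygon is left free, with the weight coming from the tensor product or the matrix sum. Bufetov and Gorin \cite{BG} proved the central limit theorem for tensor products, and for matrices one has the theory of higher order freeness \cite{CMSS}. Both rest on the independence of the factors. Fixing the last side destroys this independence: for matrices it means conditioning on $n^2-1$ equations. We know of no earlier central limit theorem in large rank, for hives or for Horn's problem, in which the entire boundary is deterministic. This paper proves one.

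\subsection{Overview}

Suppose that, after a common rescaling, each side of the polygon carries a centered vector with entries in $[-1,1]$ and variance at least $\delta$. Theorem~\ref{thm:main} states that if $K\ge K_0(\delta)$, then every joint cumulant of order $\ell$ of power sums on the diagonals is $n^{2-\ell}(\mathfrak c+O(n^{-2}))$, where $\mathfrak c$ depends continuously on the empirical measures of the sides. In the integer case the highest weights have size $Ln$, where $L\ge K$ may be a constant. The central limit theorem is Corollary~\ref{cor:clt}. Theorem~\ref{thm:gff} identifies a Gaussian free field when $K\to\infty$.

These results fall short of a full fluctuation theory in two ways. The constant $K_0$ is large and is not computed, so the single triangle is not treated. Also, we describe the hive on the diagonals, and not in the interiors of the triangles.

We now outline the proof. Fourier inversion writes each moment as an oscillatory integral, over the spectrum of a dual matrix $T$, of derivatives of $K$ orbital integrals or characters. The relevant $T$ have norm of order $K^{-1/2}$. There, Novak's expansion \cite{Novak} of the Harish-Chandra--Itzykson--Zuber integral at complex coupling applies, and the integrand is a small complex perturbation of the GUE density. We remove its oscillation by a complex version of the change of variables of \cite{Shch,BFG}. The general plan resembles the saddle point analysis of contingency tables in \cite{CM,BH}.

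The main difficulty is to discard the other values of $T$. The integral can be smaller than the integral of its modulus by a factor exponential in $n^2$, whereas one large eigenvalue of $T$ costs only a factor exponential in $n$. An absolute bound on characters therefore does not suffice. In Lemma~\ref{lem:decay} we prove a relative bound, which compares a character having some large real arguments with its value at a complex point near the origin. It is obtained by moving the flag manifold inside its complexification. Once the integral has been localized, a genus count gives the order of the cumulants.

\section{Preliminaries}\label{sec:prelim}

A signature is a nonincreasing vector $\lambda\in\Z^n$. We write $|\lambda|$ for the sum of its entries, and $V_\lambda$, $\chi_\lambda$ for the corresponding representation and character of $U(n)$. Let $\rho_j=\frac{n+1}2-j$. Given a scale $L$, put
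$$a(\lambda)_j=\frac{\lambda_j+\rho_j-|\lambda|/n}{Ln}.$$
Fix $\delta\in(0,1)$. We call $a\in\R^n$ \emph{admissible} if $\sum a_j=0$, $\|a\|_\infty\le1$ and $\frac1n\sum a_j^2\ge\delta$. We always assume $K\le n$, and treat two settings together.
\begin{itemize}
\item In the \emph{integer setting} we are given $L\ge K$ and signatures $\lambda^1,\dots,\lambda^K$ with $\sum_i|\lambda^i|=0$, such that each $a^i:=a(\lambda^i)$ is admissible.
\item In the \emph{real setting} we are given admissible nonincreasing vectors $a^1,\dots,a^K$, and we put $L=\infty$.
\end{itemize}
Let $v_i=\frac1n\|a^i\|_2^2$ and $v=\sum_iv_i$, so that $\delta K\le v\le K$.

Fix a triangulation of a polygon with sides $1,\dots,K$. We identify a diagonal with the set $D\subset\{1,\dots,K-1\}$ of sides that it separates from side $K$. We identify side $i<K$ with $\{i\}$, and side $K$ with $D_0=\{1,\dots,K-1\}$. Every triangle then has edges $D',D'',D$ with $D=D'\sqcup D''$.

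\begin{defn}[Hive on a polygon]
An integer hive on the polygon consists of a signature $\nu^D$ on each edge and, for each triangle, an integer hive with boundary $(\nu^{D'},\nu^{D''};\nu^D)$. We require that $\nu^{\{i\}}=\lambda^i$ and that $\nu^{D_0}$ be the signature dual to $\lambda^K$. No inequalities are imposed across the diagonals. We write $a^D=a(\nu^D)$. Real hives are defined in the same way, with the $a^i$ on the sides and real vectors $a^D$ on the diagonals. In both cases we set
$$p_k(D)=\sum_{j=1}^n\left(a^D_j/\sqrt v\right)^k.$$
\end{defn}

In the integer setting, an \emph{observable} is a product of statistics $p_k(D)$, and $\mathbf E$ is the average over all integer hives.

In the real setting, let $X_i=U_i\diag(a^i)U_i^*/\sqrt v$, with independent Haar unitaries $U_i$. An observable $f$ is a product of traces of words in sums $\sum_{i\in I}X_i$, where the sets $I\subset\{1,\dots,K\}$ are arbitrary. We will see that the image of $f\,dU_1\cdots dU_K$ under $X_1+\dots+X_K$ has a continuous density $\varrho_f$ on the traceless Hermitian matrices, and that $\varrho_1(0)>0$. We define $\mathbf Ef=\varrho_f(0)/\varrho_1(0)$, the expectation given $\sum X_i=0$. Lemma~\ref{lem:real} relates it to real hives.

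\underline{Note on constants:} Positive constants $c,C$ depend only on $\delta$, and any further dependence is shown by subscripts. A subscript $f$ means dependence on the degree of $f$. We always take $n$ large in terms of $\delta$ and this degree. We write $\Delta(x)=\prod_{j<k}(x_j-x_k)$.

\subsection{Orbital integrals and characters}

Let $\mu_x$ be the empirical measure of a vector $x$, or of the eigenvalues of a matrix $x$. For a partition $\alpha$ let $m_\alpha(\mu)=\prod_i\int z^{\alpha_i}d\mu$, and abbreviate $m_\alpha(\mu_x)$ to $m_\alpha(x)$.

\begin{defn}
A \emph{trace series} is a sum $W=\sum_\alpha w_\alpha m_\alpha$ with complex coefficients. Its norm at radius $s$ is $\|W\|_s=\sum_\alpha|w_\alpha|s^{|\alpha|}$. This norm is submultiplicative.
\end{defn}

We use the following main theorem of Novak's preprint \cite{Novak}; see also \cite{Novak2}. Its coefficients are normalized, signed monotone Hurwitz numbers, whose summability is due to Goulden, Guay-Paquet and Novak \cite{GGN}.

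\begin{thm}\label{thm:novak}
There are $\eps_0>0$ and numbers $c_g(\alpha,\beta)$, with $\sum_d\eps_0^d\sum_{\alpha,\beta\vdash d}|c_g(\alpha,\beta)|<\infty$ for each $g$, such that for every $k\ge0$, as $N\to\infty$,
$$\int_{U(N)}e^{zN\Tr AUBU^{-1}}dU=\exp\Big(\sum_{g=0}^kN^{2-2g}F_g+o(N^{2-2k})\Big),$$
where $F_g=\sum_{d\ge1}z^d\sum_{\alpha,\beta\vdash d}c_g(\alpha,\beta)m_\alpha(A)m_\beta(B)$. The error is uniform over complex $|z|\le\eps_0$ and complex matrices $A,B$ of spectral radius at most $1$.
\end{thm}

The mean and variance of $\Tr AUBU^{-1}$ show that $F_0$ begins with
\begin{equation}\label{eq:low}
z\,m_1(A)m_1(B)+\tfrac{z^2}2\big(m_2(A)-m_1(A)^2\big)\big(m_2(B)-m_1(B)^2\big).
\end{equation}
By homogeneity the theorem applies whenever the product of $|z|$ and the two spectral radii is at most $\eps_0$. We fix an absolute constant $\eps>0$ that is sufficiently small compared with $\eps_0$.

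For a complex matrix $T$ with eigenvalues $t\in\C^n$, put
$$I(a,t)=\int_{U(n)}e^{\ii n\Tr(U\diag(a)U^*T)}dU,\qquad J(t)=\prod_{j<k}\frac{\sin((t_j-t_k)/2L)}{(t_j-t_k)/2L},$$
with $J=1$ if $L=\infty$. We regard both as entire functions of either $t$ or $T$. Let $\psi_a=I(a,\cdot)/J$. The Harish-Chandra--Kirillov formula \cite{Kir} states that
\begin{equation}\label{eq:kir}
\psi_{a(\lambda)}(t)=\frac{\chi_\lambda(e^{\ii t/L})}{\dim V_\lambda}\,\exp\Big(-\frac{\ii|\lambda|}{nL}\sum_jt_j\Big).
\end{equation}
Thus $\psi_a$ is entire in both settings. Its modulus is unchanged by a common translation of the $t_j$, and by adding multiples of $2\pi L$ to them. We write
$$\psi_a^*(t)=\sup\{|\psi_a(t')|:t'\in\C^n,\ \|t'-t\|_\infty\le n^{-2}\}.$$

\subsection{The Gaussian unitary ensemble}

The GUE eigenvalues have density $Z_n^{-1}\Delta(x)^2e^{-n\sum x_j^2/2}$, where $Z_n=e^{-3n^2/4+o(n^2)}$. Let $\sigma$ be the semicircle law on $[-2,2]$. For $R\ge10$, let $[x]$ be the point of $[-R,R]$ nearest to $x$, and set
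$$\xi=\sup_{k\ge1}\,(2R)^{-k}\Big|\sum_j[x_j]^k-n\,m_k(\sigma)\Big|,\qquad N=\#\{j:|x_j|>R-1\}.$$

\begin{lem}\label{lem:gue}
For the GUE, $\E e^{\xi^2/4}\le C$ and $\E[e^{4nN};N\ge1]\le e^{-n}$.
\end{lem}
\begin{proof}
As a function of the standard Gaussian coordinates of the matrix, $\sum_j[x_j]^k$ is $kR^{k-1}$-Lipschitz. The mean spectral measure is within Kolmogorov distance $C/n$ of $\sigma$ \cite{GT}, so the mean of this sum is within $CR^k$ of $nm_k(\sigma)$. Hence $\xi$ is $1$-Lipschitz with bounded mean, and Gaussian concentration gives the first bound.

The Hilbert--Schmidt distance from the matrix to the operator norm ball of radius $3$ has median $0$. It is at least $(R-4)\sqrt N$. Thus $\p[N\ge k]\le e^{-nk(R-4)^2/2}$, which gives the second bound.
\end{proof}

\section{Moments as oscillatory integrals}

Let $\U$ consist of the $K$ sides and the $K-2$ triangles. Define
$$\phi_u(T)=\begin{cases}I(a^i,T/\sqrt v)&\text{if $u$ is side $i$},\\ J(T/\sqrt v)^{-1}&\text{if $u$ is a triangle},\end{cases}\qquad \Phi=\prod_{u\in\U}\phi_u.$$
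These functions are holomorphic and nonzero when the spectral radius of $T$ is less than $\eps\sqrt v$. For such $T$ and a polynomial $f$ in the entries of matrices $(X_u)_{u\in\U}$, set
$$\langle f\rangle_T=\Phi(T)^{-1}\Big[f(\partial)\prod_u\phi_u(T_u)\Big]_{T_u=T}.$$
Here $f(\partial)$ is obtained by replacing $(X_u)_{jk}$ with $(\ii n)^{-1}\partial/\partial(T_u)_{kj}$.

For $\V\subset\U$ let $X_\V=\sum_{u\in\V}X_u$. In the integer setting we identify $p_k(D)$ with $\Tr X_{\V}^k$, where $\V$ consists of the sides and triangles cut off by $D$. In both settings, therefore, an observable is a product of traces of words in matrices $X_\V$. Let $\Lambda=2\pi L\sqrt v$ and $\mathbb T=\R/\Lambda\Z$, with $\mathbb T=\R$ if $L=\infty$.

\begin{lem}\label{lem:fourier}
For every observable $f$ there is an entire function $\Psi_f$ on $\C^n$ with the following properties.
\begin{enumerate}
\item $\Psi_f\Delta^2$ is a function on $\mathbb T^n$ that is invariant under common translations. Let
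$$Z[f]=\int_{\mathbb T^{n-1}}(\Psi_f\Delta^2)(0,x_2,\dots,x_n)\,dx.$$
If these integrals converge absolutely and $Z[1]\ne0$, then $\mathbf E$ is well defined and $\mathbf Ef=Z[f]/Z[1]$.
\item If $\|x\|_\infty<\eps\sqrt v$, then $\Psi_f(x)=\Phi(x)\langle f\rangle_{\diag(x)}$.
\item If $\|\im x\|_\infty\le1$ and $t=x/\sqrt v$, then $|\Psi_f(x)|\le n^{C_f}|J(t)|^2\prod_i\psi^*_{a^i}(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
In the real setting let $\Psi_f(T)=\E[f\exp(\ii n\Tr T\sum X_i)]$, with no conditioning. Then (1) is Fourier inversion on traceless Hermitian matrices, and (2) is differentiation under the integral.

In the integer setting write $f=\prod_Df_D(a^D/\sqrt v)$, where the $f_D$ are symmetric polynomials and $f_{D_0}=1$. Let $\mathcal D_D$ be the bi-invariant differential operator that multiplies $\chi_\nu$ by $f_D(a(\nu)/\sqrt v)$. Put $G_{\{i\}}=\chi_{\lambda^i}/\dim V_{\lambda^i}$ for $i\le K$, and recursively $G_D=\mathcal D_D(G_{D'}G_{D''})$. By the hive rule and the orthogonality of characters,
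$$\int_{U(n)}G_{D_0}G_{\{K\}}=\Big(\prod_i\dim V_{\lambda^i}\Big)^{-1}\sum_{\text{hives}}f.$$
The Weyl integration formula gives (1) with $\Psi_f(x)=J(t)^2(G_{D_0}G_{\{K\}})(e^{\ii t/L})$.

For (2), note that $|\nu^D|$ is determined by the boundary. Let $\phi_D(x)$ be $J(t)G_D(e^{\ii t/L})$ times the exponential factor of (\ref{eq:kir}) for $|\nu^D|$. By (\ref{eq:kir}), $\phi_D$ is a linear combination of functions $I(a(\nu),T/\sqrt v)$. The operator $f_D(\partial)$ multiplies such a function by $f_D(a(\nu)/\sqrt v)$. Therefore
$$\phi_D=f_D(\partial)\big(J(\cdot/\sqrt v)^{-1}\phi_{D'}\phi_{D''}\big),\qquad\Psi_f=\phi_{D_0}\phi_{\{K\}},$$
and (2) follows from the Leibniz rule.

For (3), the Perelomov--Popov formula \cite{PP} expresses $\mathcal D_D$ as a polynomial of bounded degree in the left invariant vector fields $L^{-1}(E_{jk}-\delta_{jk}n^{-1}\mathrm{Id})$. The absolute sum of its coefficients is at most $n^{C_f}$. Since $K\le n$, the Leibniz rule writes $G_{D_0}G_{\{K\}}$ as a combination, of total weight $n^{C_f}$, of products of derivatives of the $G_{\{i\}}$. We bound these by Cauchy's estimate with radius $n^{-4}$. This evaluates $G_{\{i\}}$ at matrices $e^{\ii t/L}g$ with $\det g=1$ and $\|g-1\|\le C_fn^{-4}/L$. A perturbation of norm $s$ moves the eigenvalues of a diagonal matrix, suitably matched, by at most $2ns$. So these matrices have eigenvalues $e^{\ii t'/L}$ with $\|t'-t\|_\infty\le n^{-2}$ and $\sum t'_j=\sum t_j$. The exponential factors in (\ref{eq:kir}) multiply to $1$, and (3) follows. In the real setting apply Cauchy's estimate directly to the entries of $T$.
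\end{proof}

\section{Upper bounds on orbital integrals and characters}

In this section $a$ is admissible, $A=\diag(a)$, $U$ is a Haar unitary and $X=U^*AU$.

\subsection{A deformation of the flag manifold}

Split $\{1,\dots,n\}$ into consecutive blocks of sizes $n_1,\dots,n_l$, and let $d_k=n_1+\dots+n_k$. Let $T_k$ be the corresponding blocks of $\diag(t)$, and let $u_k$ consist of the first $d_k$ columns of $U$. For $0<\theta\le\frac12$ put
$$\omega=1+\ii\theta A,\qquad \Pi_k=\omega u_k(u_k^*\omega u_k)^{-1}u_k^*,\qquad \Pi_0=0.$$
The operators $Q_k=\Pi_k-\Pi_{k-1}$ are complementary oblique projections. Let $A_k$ be the restriction of $Q_kA$ to the range of $Q_k$.

\begin{lem}\label{lem:deform}
For every $t\in\C^n$,
\begin{equation}\label{eq:deform}
I(a,t)=\E\Big[\mathcal J\prod_{k=1}^l\int_{U(n_k)}e^{\ii n\Tr A_kVT_kV^{-1}}dV\Big],
\end{equation}
where $|\mathcal J|\le\exp(2n\theta^2\max_k\min(d_k,n-d_k))$. Moreover $\|\Pi_k\|\le2$, and
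\begin{equation}\label{eq:damp}
\frac\theta2\sum_{j\le d_k<j'}|X_{jj'}|^2\le\im\Tr(\Pi_kA)\le\theta\min(d_k,n-d_k).
\end{equation}
\end{lem}
\begin{proof}
For any decomposition $E$ of $\C^n$ into subspaces of dimensions $n_k$, let $H(E)$ be the product of integrals in (\ref{eq:deform}), formed from the compressions of $A$ to these subspaces. Each integral depends only on the spectrum of the compression, and $H$ is holomorphic. Its average over orthogonal decompositions is $I(a,t)$. The average of $H(gE)$ is holomorphic in $g\in GL_n(\C)$ and constant on $U(n)$, so it also equals $I(a,t)$.

If $E$ is orthogonal with flag $F$, then $gE$ is determined by the two opposite flags $gg^*F'$ and $(F')^\perp$, where $F'=(g^*)^{-1}F$. Write $\omega=gg^*$ for the moment, and let $u_k$ be orthonormal frames for $F'$. The density of $F'$ is the Jacobian of the action of $g^*$. Computing it on the tangent space $\bigoplus_{k<k'}\mathrm{Hom}(F'_k/F'_{k-1},F'_{k'}/F'_{k'-1})$ gives
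$$\mathcal J=\prod_{k=1}^{l-1}\left(\frac{(\det\omega)^{d_k/n}}{\det(u_k^*\omega u_k)}\right)^{n_k+n_{k+1}}.$$
This proves (\ref{eq:deform}) for $\omega=1+sA$ with $s\in(-1,1)$. The right side is holomorphic in $|s|<1$, so we may take $s=\ii\theta$.

Put $B=u_k^*Au_k$. Since $|\det(1+\ii\theta B)|\ge1$, the $k$th fraction in $\mathcal J$ has modulus at most $e^{\theta^2d_k}$. If $w$ consists of the remaining columns of $U$, then $\det(u_k^*\omega u_k)=\det\omega\cdot\det(w^*\omega^{-1}w)$. The Hermitian part of $\omega^{-1}$ is at least $(1+\theta^2)^{-1}$, so the fraction is also at most $e^{\theta^2(n-d_k)}$. The exponents sum to at most $2n$, which gives the bound on $\mathcal J$.

Next, $\|(1+\ii\theta B)^{-1}\|\le1$ gives $\|\Pi_k\|\le2$. With $Y=w^*Au_k$ we have $u_k^*A\omega u_k=(1+\ii\theta B)B+\ii\theta Y^*Y$. Hence
$$\im\Tr(\Pi_kA)=\theta\Tr\big[(1+\theta^2B^2)^{-1}Y^*Y\big],$$
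which implies (\ref{eq:damp}).
\end{proof}

\subsection{Off-diagonal entries of a randomly rotated matrix}

\begin{lem}\label{lem:ball}
There is $\eta_0=\eta_0(\delta)\in(0,\frac1{12})$ such that, for disjoint sets of indices $O,B$ with $|O|\le\eta_0n$ and $|B|\ge n/3$, and for all $w_j\ge0$,
$$\E\exp\Big(-n\sum_{j\in O}w_j\sum_{k\in B}|X_{jk}|^2\Big)\le2\prod_{j\in O}(1+w_j)^{-cn}.$$
\end{lem}
\begin{proof}
We may assume that $|B|=b:=\lceil n/3\rceil$. Put $p=\lfloor\delta n/12\rfloor$ and $q=\lfloor p/16\rfloor$, and choose $\eta_0$ with $\eta_0n\le q$. Let $P$ be the projection onto the columns of $U$ indexed by $B$. Let $s_*$ be the $2q$-th largest singular value of $PA(1-P)$. We first show that, for some $s_0=s_0(\delta)\in(0,1)$,
\begin{equation}\label{eq:small}
\p[s_*\le s]\le(s/s_0)^{p^2}\qquad(0<s\le s_0).
\end{equation}

The positive and negative parts of $a$ each have mean at least $\delta/2$. So there are sets $I_\pm$ of size $p$ on which $\pm a_j\ge\delta/4$. Let $U_\pm$ be the $I_\pm\times B$ blocks of $U$. Together they form a $2p\times b$ matrix $V$, with density at most $(n/\pi)^{2pb}\det(1-VV^*)^{n-2p-b}$ on $\|V\|\le1$. This is at most $3^{2pb}$ times the density of independent complex Gaussians of variance $3/n$.

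For such Gaussians, given $U_+$, the density of $U_+U_-^*$ is at most $n^{p^2}\det(U_+U_+^*)^{-p}$. The determinant is $(3/n)^p$ times a product of independent Gamma variables with parameters $b,\dots,b-p+1$. Hence $\E\det(U_+U_+^*)^{-p}\le2^{p^2}$. The $I_+\times I_-$ block $Y$ of $[P,A]$ has entries $(a_k-a_j)(U_+U_-^*)_{jk}$. It follows that, under Haar measure, $Y$ has density at most $e^{Cn^2}n^{p^2}$.

If $s_*\le s\le1$, then $Y$ is within operator norm $2s$ of a matrix of rank at most $4q\le p/4$ and norm at most $4$. By factoring such matrices and taking nets for the two factors, we cover the possible $Y$ by $(C/s)^{p^2}$ operator norm balls of radius $Cs$. Each ball has volume at most $(Cs^2/p)^{p^2}$. This proves (\ref{eq:small}).

Now condition on $P$ and reveal the columns $U_j$, $j\in O$, one at a time. Each is uniform on the sphere of a subspace on which $PA$ has at least $q$ singular values of size at least $s_*$. Thus $\|PAU_j\|^2$ conditionally dominates $s_*^2\beta$ in law, where $\beta$ is $\mathrm{Beta}(q,n-q)$. Since $n\beta$ is a conditional expectation of a $\mathrm{Gamma}(q)$ variable, $\E e^{-wn\beta}\le(1+w)^{-q}$. The expectation in the lemma is therefore at most
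$$\E\prod_{j\in O}(1+w_js_*^2)^{-q}\le\prod_{j\in O}(1+w_js_0^2)^{-q}\ \E\max(1,s_0/s_*)^{2q^2}.$$
The last expectation is at most $2$ by (\ref{eq:small}). Finally, $1+ws_0^2\ge(1+w)^{s_0^2}$.
\end{proof}

\subsection{An absolute bound and a relative bound}

For real $t$ let $d(t)$ be the distance from $t$ to $2\pi L\Z$, or $|t|$ if $L=\infty$.

\begin{lem}\label{lem:decay}
Let $a$ be one of the $a^i$, let $K\ge C$, and let $K^{-1/2}\le\theta\le\frac12$.
\begin{enumerate}
\item For $t\in\R^n$ there is an index $l$, not depending on $a$, such that
$$\psi_a^*(t)\le Ce^{\theta^2n^2}\prod_{j=1}^n\big(1+\theta d(t_j-t_l)\big)^{-cn}.$$
\item Let $O$ be a set of $r\le\eta_0n$ indices, with complement $B$. Let $s\in\C^n$ and $M\le\eps$ satisfy $\|s\|_\infty\le\eps$, $\frac1n\sum|s_j|^2\le M^2$, and $|s_j|\le M$ for $j\in O$. If $t_B=s_B$ and $t_O$ is real, then
$$\psi_a^*(t)\le C|\psi_a(s)|\,e^{Cnr(\theta^2+M^2+|\im m_1(s_B)|)}\prod_{j\in O}\big(1+\theta d(t_j)\big)^{-cn},$$
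and $|J(t)|\le e^{CnrM^2}|J(s)|$.
\end{enumerate}
\end{lem}
\begin{proof}
We first bound $I(a,t')$ for $\|t'-t\|_\infty\le n^{-2}$. Since $\|Q_kA\|\le4$, replacing $t'$ by $t$ in the blocks of size one changes the integrand of (\ref{eq:deform}) by a bounded factor.

\emph{The orbital integral in (1).} Order $t$ decreasingly and use blocks of size one. Summation by parts and (\ref{eq:damp}) give
$$|I(a,t')|\le Ce^{\theta^2n^2}\,\E\exp\Big(-\frac{\theta n}2\sum_{j<k}|t_j-t_k||X_{jk}|^2\Big).$$
Let $t_m$ be a median coordinate. Apply Lemma~\ref{lem:ball} to the largest $\lfloor\eta_0n\rfloor$ coordinates and the lower half. Apply it also to the smallest $\lfloor\eta_0n\rfloor$ coordinates and the upper half. These extreme coordinates account for a fixed fraction of $\sum_j\log(1+\theta|t_j-t_m|)$. The geometric mean of the two bounds therefore gives
\begin{equation}\label{eq:I1}
|I(a,t')|\le Ce^{\theta^2n^2}\prod_j(1+\theta|t_j-t_m|)^{-cn}.
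\end{equation}

\emph{The orbital integral in (2).} Use one block for $B$ and blocks of size one for $O$. Order them so that the vector equal to $t$ on $O$ and to $0$ on $B$ is nonincreasing. Then $|\mathcal J|\le e^{2\theta^2nr}$. As before, the blocks of size one contribute a factor of modulus at most
$$C\exp\Big(-\frac{\theta n}2\sum_{j\in O}|t_j|\sum_{k\in B}|X_{jk}|^2\Big).$$

Let $Q$ and $A_B$ be the projection and compression for the block $B$. The matrix $QA-A$ has rank at most $r$ and norm at most $5$. Thus $A_B$ has spectral radius at most $4$, and $|m_k(A_B)-m_k(A)|\le C^kr/n$ with an absolute constant $C$. Also $|\Tr A_B|\le5r$, and $|\im\Tr A_B|\le\theta r$ by (\ref{eq:damp}).

Apply Theorem~\ref{thm:novak} to this block, with $N=n-r$ and $z=\ii n/(n-r)$, and also to $I(a,s)$. Up to $O(1)$ only genus zero contributes, and $t'_B$ may be replaced by $s_B$. The term of degree one vanishes for $I(a,s)$. For the block it is $\ii n\,m_1(s_B)\Tr A_B$, whose real part is at most $Cnr(\theta M+|\im m_1(s_B)|)$. For $\beta\vdash d$ with $d\ge2$, the hypotheses give
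$$|m_\beta(s)|\le M^2\eps^{d-2},\qquad|m_\beta(s_B)-m_\beta(s)|\le C^d\,\tfrac rn\,M^2\eps^{d-2},$$
again with $C$ absolute. Since $\eps$ is small, the terms of degree at least two in the two logarithms differ by at most $CnrM^2$ in total. These bounds hold for every $U$. Lemma~\ref{lem:ball} now yields
\begin{equation}\label{eq:I2}
|I(a,t')|\le C|I(a,s)|\,e^{Cnr(\theta^2+M^2+|\im m_1(s_B)|)}\prod_{j\in O}(1+\theta|t_j|)^{-cn}.
\end{equation}
This completes the proof when $L=\infty$.

\emph{Division by $J$.} In case (1), choose $l$ to minimize $\sum_j\log(1+\theta d(t_j-t_l))$ and translate so that $t_l=0$. In that case let $O$ denote the set of all indices, and put $M=0$. In either case call $j\in O$ \emph{far} if $d(t_j)>L$. By averaging, there is $y\in[2L,4L]$ such that $d(t_j-y)\ge L/4n$ for all $j\in O$ and
$$\sum_{j\text{ far}}\log\big(1+L/d(t_j-y)\big)\le C\,\#\{j\text{ far}\}.$$
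Add multiples of $2\pi L$ so that $t_j\in(y-2\pi L,y)$ for $j\in O$. This does not change $\psi_a^*(t)$.

Let $w=(t'_j-t'_k)/2L$. If neither index is far, then $|w/\sin w|\le e^{|w|^2}$. If $j$ is far, then $|w/\sin w|\le C(1+L/d(t_j-y))$. The factors of $J(t')^{-1}$ that involve an index in $O$ thus have product of modulus at most
$$C\exp\Big(CnrM^2+Cn\sum_{j\in O}\min(d(t_j)/L,1)\Big).$$
By concavity, $\min(d/L,1)\le\log(1+\theta d)/\log(1+\theta L)$. Since $\theta L\ge\sqrt K$, for large $K$ the last sum uses at most half of the decay in (\ref{eq:I1}) or (\ref{eq:I2}). In (\ref{eq:I1}) we use here the minimizing property of $l$.

In case (2), the factors of $J(t')$ with both indices in $B$ have a product within a bounded factor of the corresponding product for $J(s)$. The other factors of $J(s)$ multiply to $e^{O(nrM^2)}$. This proves both bounds on $\psi_a^*$. The bound on $J(t)$ follows in the same way from $|\sin w/w|\le e^{(\im w)^2}$, which holds for all $w$.
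\end{proof}

\section{The integral near the saddle point}

For a trace series $W$ and $z\in\C^n$, put
$$F_W(z)=\Delta(z)^2\exp\Big(-\frac n2\sum_jz_j^2+n^2W(\mu_z)\Big).$$

\begin{lem}\label{lem:saddle}
Let $R\ge10$. There are $\eps_R>0$ and a holomorphic function $\mathcal E$ on the ball $\|W\|_{10R}<\eps_R$, with $|\mathcal E|\le\frac1{10}$, such that the following holds for large $n$. Put $\mathcal N=Z_ne^{n^2\mathcal E(W)}$. For each $W$ in the ball there is a path $\tilde\zeta:[-R,R]\to\C$ from $-R$ to $R$, with $|\tilde\zeta(x)-x|\le\frac12$ and $|\tilde\zeta'-1|\le\frac12$, and:
\begin{enumerate}
\item $\big|\mathcal N^{-1}\int_{[-R,R]^n}F_W-1\big|\le\frac12$.
\item For $0\le s\le n/8$,
$$\int_{[-R,R]^n}|F_W(\tilde\zeta(x))|\,e^{s\sum x_j^2}\prod_j|\tilde\zeta'(x_j)|\,dx\le C|\mathcal N|e^{2sn}.$$
\item If $W=W_3+W'$, where $W_3$ is homogeneous of degree three with coefficients at most $w\le1$ in modulus, then
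$$|\tilde\zeta(x)-x|\le Cw(1+x^2)+C_R(w^2+\|W'\|_{10R}).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal A$ be the Banach algebra of power series $h=\sum h_kx^k$ with norm $\sum|h_k|(4R)^k$. For small $h\in\mathcal A$ put $\zeta=x+h$ and
$$\Theta(\mu)=\iint\log\frac{\zeta(x)-\zeta(y)}{x-y}\,d\mu\,d\mu-\frac12\int(\zeta^2-x^2)\,d\mu+W(\zeta_*\mu).$$
The diagonal of the double integral accounts for the Jacobian, so that
\begin{equation}\label{eq:change}
F_W(\zeta(x))\prod_j\zeta'(x_j)=F_0(x)\,e^{n^2\Theta(\mu_x)}.
\end{equation}
Here $F_0$ is $F_W$ at $W=0$, the unnormalized GUE density.

We choose $h$ so that the first variation of $\Theta$ at $\sigma$ is a constant function. This variation is
$$2\int\log\Big(1+\frac{h(x)-h(y)}{x-y}\Big)d\sigma(y)-xh(x)-\frac{h(x)^2}2+DW(\zeta_*\sigma)(\zeta(x)),$$
where $DW(\mu)(z)=\sum_kz^k\,(\partial W/\partial m_k)(\mu)$. The first three terms have linear part $-\Xi h$, where
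$$\Xi h=xh(x)-2\int\frac{h(x)-h(y)}{x-y}\,d\sigma(y).$$
Multiplication by $x$ is $4R$ times an isometry from $\mathcal A$ onto $\mathcal A/\C$. The integral operator has norm at most $2/(4R-2)$. Hence $\Xi:\mathcal A\to\mathcal A/\C$ is invertible. It maps the polynomials of degree at most two onto those of degree at most three, modulo constants, by a map that does not depend on $R$.

On a small ball of $\mathcal A$, the remaining terms have norm at most $C_R(\|h\|^2+\|W\|_{10R})$ and derivative at most $C_R(\|h\|+\|W\|_{10R})$. The contraction principle gives a solution, holomorphic in $W$, with
\begin{equation}\label{eq:h}
h=\Xi^{-1}DW(\sigma)+O_R(\|W\|_{10R}^2).
\end{equation}
Set $\mathcal E(W)=\Theta(\sigma)$. Now $\Theta$ is a trace series with $\|\Theta\|_{3R}\le C_R\|W\|_{10R}$. Taylor's formula on the segment from $\sigma$ to $\mu_x$ has no linear term. For $x\in[-R,R]^n$ it gives
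$$n^2|\Theta(\mu_x)-\Theta(\sigma)|\le\xi^2\sum_\alpha|\Theta_\alpha|\,|\alpha|^2(2R)^{|\alpha|}\le\eps'\xi^2,$$
where $\eps'=C_R\eps_R$ can be made as small as we wish.

Let $e$ be a cutoff with values in $[0,1]$ and slope at most $2$, equal to $1$ on $[-R+1,R-1]$ and to $0$ at $\pm R$. Put $\tilde\zeta=x+eh$. Then (3) follows from (\ref{eq:h}).

Passing from $\zeta$ to $\tilde\zeta$ moves $N$ of the points. Each moved point changes the logarithm of the modulus of (\ref{eq:change}) by at most $C_R\eps_Rn\le n$, because all difference quotients of both maps are $1+O_R(\eps_R)$. So the integrand along $\tilde\zeta$ has modulus at most $|\mathcal N|e^{\eps'\xi^2+nN}$ times the GUE density. When $N=0$ it equals (\ref{eq:change}). By Cauchy's theorem we may integrate along $\tilde\zeta$ in each variable. Lemma~\ref{lem:gue} now gives (1), if $\eps'$ is small. It also gives (2), by H\"older's inequality and $\E e^{2s\sum x_j^2}=(1-4s/n)^{-n^2/2}\le e^{4sn}$.
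\end{proof}

Let $\mathbf Q_W$ denote integration over $[-R,R]^n$ against $F_W/\int F_W$. This is a complex measure of mass one, whose cumulants are defined by the usual algebraic formulas.

\begin{cor}\label{cor:Q}
If $\|W\|_{10R}\le\eps_R/2$ and $G_1,\dots,G_p$ are trace series with $\|G_i\|_{10R}\le1$, then
$$\cum_{\mathbf Q_W}(G_1,\dots,G_p)=n^{2-2p}\big(D^p\mathcal E(W)[G_1,\dots,G_p]+O_{R,p}(n^{-2})\big).$$
\end{cor}
\begin{proof}
By Lemma~\ref{lem:saddle}(1), for $s$ in a polydisc of fixed radius,
$$\log\int_{[-R,R]^n}F_{W+\sum s_iG_i}=\log Z_n+n^2\mathcal E\Big(W+\sum s_iG_i\Big)+O(1),$$
with a holomorphic error. The mixed derivative of the left side at $0$ is $n^{2p}$ times the cumulant. Apply Cauchy's estimate to the error.
\end{proof}

\section{Upper bounds away from the saddle point}

We will choose constants $\kappa$, $\eta$, $R$ and $K_0$, in this order, depending only on $\delta$. It matters that constants without the subscript $R$ do not depend on $R$.

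\subsection{The perturbation of the Gaussian density}

Fix a large integer $G$. By Theorem~\ref{thm:novak}, if $K$ is large in terms of $R$, then for all complex $T$ of spectral radius at most $20R$,
\begin{equation}\label{eq:H}
\log\phi_u(T)=n^2H_u(\mu_T)+O_G(n^{-G}),\qquad H_u=H_u^0+n^{-2}H_u'.
\end{equation}
The error is holomorphic. Here $H_u^0$ is the genus zero series, and $H_u'$ collects finitely many higher genera. For a triangle, (\ref{eq:H}) is exact with $H'_u=0$, because $\log J$ is $n^2/2$ times a double integral against the empirical measure.

All these series begin in degree two. Their parts of degree $d$ carry a factor $v^{-d/2}$, and for triangles a further factor $L^{-d}$. Hence
$$\sum_u\|H_u^0\|_{20R}\le C_R,\qquad\sum_u\|H'_u\|_{20R}\le C_{R,G}.$$
For $\V\subset\U$, write $H_\V=\sum_{u\in\V}H_u$, and let $\tau_\V$ be the sum of $v_i/v$ over the sides in $\V$. By (\ref{eq:low}),
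\begin{equation}\label{eq:HV}
H_\V^0=-\frac{\tau_\V}2(m_2-m_1^2)+H_{\V,3}+O_R(K^{-1})
\end{equation}
in the norm $\|\cdot\|_{20R}$. Here $H_{\V,3}$ is homogeneous of degree three, with coefficients at most $CK^{-1/2}$.

From now on $W=H_\U+\frac12(m_2-m_1^2)$. Then
\begin{equation}\label{eq:PhiF}
\Phi(z)\Delta(z)^2e^{-(\sum z_j)^2/2}=F_W(z)\big(1+O_G(n^{1-G})\big)\qquad(\|z\|_\infty\le20R).
\end{equation}
For large $K$, Lemma~\ref{lem:saddle} applies to $W$. It gives $|\mathcal N|\ge e^{-n^2}$ and
\begin{equation}\label{eq:im}
|\im\tilde\zeta(x)|\le CK^{-1/2}(1+x^2)\qquad(|x|\le R).
\end{equation}

\subsection{Fixing the translation}

Let $\gamma$ be the standard Gaussian density. Let $b$ be the continuous piecewise linear function on $\mathbb T$ with $b(x)=x$ for $|x|\le R$ and $b(x)=0$ for $|x|\ge2R$, interpolated linearly in between. For $x\in\mathbb T^n$ let $O(x)=\{j:|x_j|>R\}$. Given $0<\eta\le\eta_0$, set
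$$\Gamma(x)=\mathbf 1_{|O(x)|\le\eta n}\,\Big(\sum_jb'(x_j)\Big)\,\gamma\Big(\sum_jb(x_j)\Big).$$

\begin{lem}\label{lem:gauge}
If $R$ is large in terms of $\delta$ and $\eta$, and $K$ is large in terms of $R$, then $Z[f]$ converges absolutely and
$$Z[f]=\int_{\mathbb T^n}\Gamma\,\Psi_f\Delta^2+O(e^{-n^2}|\mathcal N|).$$
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:fourier}(3) and Lemma~\ref{lem:decay}(1) with $\theta=v^{-1/2}$. Let $d_j$ be the distance in $\mathbb T$ from $x_j$ to $x_l$. Each factor of $\Delta J$ is at most $(1+d_j)(1+d_k)$ in modulus. Therefore
$$|\Psi_f|\Delta^2\le e^{Cn^2}\prod_j(1+d_j)^{2n}(1+d_j/K)^{-cKn}.$$
The function $K\log(1+d/K)$ increases with $K$. So for large $K$, half of the last exponent suffices to bound each factor of the product by $C^n(1+d_j)^{-2}$. We may translate so that $x_l=0$, and sum over $l$. This shows that the integral of $|\Psi_f|\Delta^2$ modulo translations is at most $e^{Cn^2}$.

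Call $x$ \emph{concentrated} if all but at most $\eta n$ coordinates lie within $R/4$ of some point. For $K\ge R$, the other half of the exponent shows that the remaining $x$ contribute at most $e^{Cn^2-c\eta Rn^2}$.

For every $x$, the set of $y\in\mathbb T$ with $|O(x+y\mathbf 1)|\le\eta n$ has measure at most $4R$. Thus $\int|\Gamma(x+y\mathbf 1)|\,dy\le4Rn$. Now suppose that $x$ is concentrated around $0$, and put $S(y)=\sum_jb(x_j+y)$. The indicator in $\Gamma$ equals $1$ for $|y|\le3R/4$ and $0$ for $|y|>5R/4$. Where it equals $1$ and $\pm y\ge3R/4$, we have
$$\pm S(y)\ge(1-2\eta)nR/2-2\eta nR\ge nR/4.$$
Integrating $S'\gamma(S)$ gives $\int\Gamma(x+y\mathbf 1)\,dy=1+O(Rn\,e^{-R^2n^2/32})$. Since $\Psi_f\Delta^2$ is invariant under translations, the lemma follows for large $R$.
\end{proof}

\subsection{Removing the large eigenvalues}

\begin{lem}\label{lem:local}
There are $R$ and $K_0$, depending only on $\delta$, such that for $K_0\le K\le n$,
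$$Z[f]=\frac n{\sqrt{2\pi}}\int_{[-R,R]^n}\Psi_f(x)\Delta(x)^2e^{-(\sum x_j)^2/2}\,dx+O(e^{-n/2}|\mathcal N|).$$
\end{lem}
\begin{proof}
The main term is the part of the integral in Lemma~\ref{lem:gauge} where $O(x)$ is empty. Consider the part where $O(x)$ is a given set $O$ of size $1\le r\le\eta n$, with complement $B$. Represent $x_j$, $j\in O$, by real numbers with $R<|x_j|\le\Lambda/2$. For fixed $x_O$ the integrand extends to an entire function of $x_B$. We may therefore integrate over $z_B=\tilde\zeta(x_B)$.

For $y\in[-1,1]^O$ put $\hat x=(x_B,y)$, $\hat z=\tilde\zeta(\hat x)$ and $m=1+m_2(\hat x)$. We compare the integrand at $(z_B,x_O)$ with $F_W(\hat z)$.

Apply Lemma~\ref{lem:decay}(2) to each side, with
$$s=\hat z/\sqrt v,\qquad M^2=4m/v,\qquad\theta=\kappa R/\sqrt v.$$
Its hypotheses hold once $\kappa R\ge1$ and $K$ is large in terms of $R$. By (\ref{eq:im}), $K(M^2+|\im m_1(s_B)|)\le Cm$. For $K\ge\kappa R^2$ we also have
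$$K\log(1+\kappa R|x|/v)\ge\kappa R^2\log(1+|x|/R).$$
Note that $\Phi(\hat z)=J(s)^2\prod_i\psi_{a^i}(s)$, and that $n^{C_f}C^K\le e^{Cn}$. Lemma~\ref{lem:fourier}(3) thus gives, for some $c_1=c_1(\delta)$,
$$|\Psi_f(z_B,x_O)|\le|\Phi(\hat z)|\,e^{Cnr(\kappa^2R^2+m)}\prod_{j\in O}(1+|x_j|/R)^{-c_1\kappa R^2n}.$$
Fix $\kappa$ so that $C\kappa^2\le c_1\kappa/10$, and put $\Omega=c_1\kappa R^2$.

The argument of $\gamma$ in $\Gamma$ differs from $\sum\hat z_j$ by a number $w$ with $|w|\le2Rr$ and $|\im w|\le r$. Since $|\sum\hat z_j|\le2n\sqrt m$, this increases $\log|\gamma|$ by at most
$$4Rrn\sqrt m+r^2\le nr(\Omega/10+Cm).$$

For the Vandermonde factors we have
$$\frac{|\Delta(z_B,x_O)|^2}{|\Delta(z_B)|^2}\le\prod_{j\in O}(3|x_j|)^{2n},\qquad\int_{[-1,1]^O}\frac{|\Delta(\hat z)|^2}{|\Delta(z_B)|^2}\prod_{j\in O}|\tilde\zeta'(y_j)|\,dy\ge e^{-Cnr}.$$
The second bound follows from Jensen's inequality, because $|\hat z_j-\hat z_k|\ge|\hat x_j-\hat x_k|/2$ and $\frac12\int_{-1}^1\log|y-x|\,dy\ge-1$.

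The comparisons hold for every $y$. Multiply them by the integrand of the second bound and integrate over $y$. Then integrate over $x_B$ and $x_O$, and use (\ref{eq:PhiF}). The contribution of $O$ is at most
\begin{multline*}
\Big(e^{n(\Omega/5+C)}\int_{|x|>R}(3|x|)^{2n}(1+|x|/R)^{-\Omega n}dx\Big)^r\\
\times\int_{[-R,R]^n}|F_W(\hat z)|\,e^{C_2r\sum\hat x_j^2}\prod_j|\tilde\zeta'(\hat x_j)|\,d\hat x,
\end{multline*}
where $C_2$ depends only on $\delta$.

Fix $\eta=\min(\eta_0,1/(8C_2))$. By Lemma~\ref{lem:saddle}(2), the second integral is at most $|\mathcal N|e^{Cnr}$. The first integral is at most $(CR)^{2n+1}2^{-\Omega n}$. Since $\log2>1/5$ and $\Omega$ is proportional to $R^2$, we can fix $R$ so that the contribution of $O$ is at most $e^{-nr}|\mathcal N|$. We take $R$ large enough for Lemma~\ref{lem:gauge} as well, and then fix $K_0$. There are at most $n^r$ sets of size $r$, and summing over $r\ge1$ proves the lemma.
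\end{proof}

\section{Fluctuations of random hives}

\subsection{Cumulants for a fixed dual matrix}

Let $\cum_T$ denote cumulants for the functional $\langle\cdot\rangle_T$. The next lemma is a genus count of the kind used in \cite{CMSS}.

\begin{lem}\label{lem:genus}
Let $f_1,\dots,f_\ell$ be traces of words in the matrices $X_\V$, of total degree $d$. For diagonal $T$ with $\|T\|\le2R$,
$$\cum_T(f_1,\dots,f_\ell)=n^{2-\ell}\,\mathcal G(\mu_T)+O(n^{C_d-G}),$$
where $\mathcal G=\mathcal G^0+O_{d,G}(n^{-2})$ in the norm $\|\cdot\|_{10R}$. The series $\mathcal G^0$ is a sum of at most $C_d$ bounded multilinear expressions in the series $H^0_\V$. These expressions do not depend on $n$.
\end{lem}
\begin{proof}
A joint cumulant of $k$ entries of $X_{\V_1},\dots,X_{\V_k}$ is $(\ii n)^{-k}$ times a $k$th derivative of $\sum_{u\in\V}\log\phi_u$, where $\V=\bigcap\V_j$. By (\ref{eq:H}) and Cauchy's estimate, we may replace this sum by $n^2H_\V$, at a total cost of $O(n^{C_d-G})$.

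Number the $d$ letters of the words. Let $\pi_0$ be the permutation whose $\ell$ cycles are the words. By the formula for cumulants of products \cite{LS}, the required cumulant is a sum over partitions of the letters that connect the cycles of $\pi_0$. Each block of the partition contributes a cumulant of entries.

Differentiating $m_\alpha$ once for each letter of a block gives at most $|\alpha|^d$ terms. In each term the letters are arranged cyclically around the traces on which they fall. This defines a permutation of the block, with a factor $n^{-1}$ for each cycle and a power of $T$ between consecutive letters. Let $q$ be the number of blocks, let $\pi$ be the product of their permutations, and let $\#$ count cycles. Summation over the matrix indices produces one trace of a power of $T$ for each cycle of $\pi_0\pi$. The term is therefore a product of normalized moments of $T$ times $n$ to the power
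$$2q-d-\#\pi+\#(\pi_0\pi).$$

Let $o$ be the number of orbits of the group generated by $\pi_0$ and $\pi$. Euler's formula gives $\ell+\#\pi+\#(\pi_0\pi)=d+2o-2g$ for an integer $g\ge0$. Connectedness gives $o-1\le\#\pi-q$. The power is thus
$$2-\ell-2g-2(\#\pi-q-o+1)\in\{2-\ell,\,-\ell,\,-2-\ell,\dots\}.$$
The factors $|\alpha|^d$ are absorbed on passing from radius $20R$ to radius $10R$. Let $\mathcal G^0$ consist of the terms of highest order, with $H_\V$ replaced by $H_\V^0$.
\end{proof}

\subsection{Gaussian fluctuations with a prescribed boundary}

\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there is $K_0$ such that the following holds in both settings of Section~\ref{sec:prelim}, for $K_0\le K\le n$ and any triangulation. In the integer setting let each of $f_1,\dots,f_\ell$ be a statistic $p_k(D)$. In the real setting let each be the trace of a word in sums $\sum_{i\in I}X_i$. Let $d$ be their total degree. Then for $n\ge n_0(\delta,d)$ the expectation $\mathbf E$ is well defined, and
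$$\big|\cum_{\mathbf E}(f_1,\dots,f_\ell)-n^{2-\ell}\,\mathfrak c\big|\le C_d\,n^{-\ell},\qquad|\mathfrak c|\le C_d.$$
The number $\mathfrak c$ depends on $n$ and on the boundary data only through $(L^{-1},\mu_{a^1},\dots,\mu_{a^K})$. It is continuous in these arguments, for weak convergence of the measures.
\end{thm}
\begin{proof}
Take $G$ large in terms of $d$. In Lemma~\ref{lem:local}, move each variable to the path $\tilde\zeta$. By Lemma~\ref{lem:saddle}, the integral of $|F_W|$ along this contour is at most $C|\int F_W|$. Errors that are uniformly small on the contour therefore remain small after integration. By (\ref{eq:PhiF}) we get $Z[1]\ne0$, so $\mathbf E$ is well defined. By Lemma~\ref{lem:fourier},
$$\mathbf Ef=\mathbf Q_W\big(\langle f\rangle_T\big)+O(n^{C_d-G})$$
for each product $f$ of some of the $f_j$.

For $S\subset\{1,\dots,\ell\}$, let $\mathcal G_S$ be the series of Lemma~\ref{lem:genus} for $(f_j)_{j\in S}$. The law of total cumulance \cite{Bri} is an algebraic identity, so it applies to these complex functionals. Bounding the errors on the contour once more, we obtain
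$$\cum_{\mathbf E}(f_1,\dots,f_\ell)=\sum_{\{S_1,\dots,S_p\}}n^{2p-\ell}\cum_{\mathbf Q_W}(\mathcal G_{S_1},\dots,\mathcal G_{S_p})+O(n^{C_d-G}),$$
where the sum is over set partitions of $\{1,\dots,\ell\}$.

Let $W^0=H_\U^0+\frac12(m_2-m_1^2)$, so that $W=W^0+O(n^{-2})$. Corollary~\ref{cor:Q} proves the estimate, with
\begin{equation}\label{eq:c}
\mathfrak c=\sum_{\{S_1,\dots,S_p\}}D^p\mathcal E(W^0)\big[\mathcal G^0_{S_1},\dots,\mathcal G^0_{S_p}\big].
\end{equation}
The coefficients of $H_u^0$ are continuous functions of $L^{-1}$ and of the moments of the $a^i$. By dominated convergence the series themselves are continuous in norm, and hence so is $\mathfrak c$.
\end{proof}

\begin{lem}\label{lem:real}
In the real setting of Theorem~\ref{thm:main}, suppose that each $a^i$ has distinct entries. Under $\mathbf E$, the spectra of the matrices $\sqrt v\sum_{i\in D}X_i$ have the joint law of the diagonals $a^D$ of a uniformly random real hive.
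\end{lem}
\begin{proof}
The sum of two independent invariant matrices with simple spectra $\alpha,\beta$ has spectral density at $\nu$ equal to a constant times $\Delta(\nu)/(\Delta(\alpha)\Delta(\beta))$ times the volume of the hive polytope \cite{KT2,CZ}. Apply this to each triangle. The Vandermonde factors of the diagonals cancel.

Let $f$ be a polynomial in the $p_k(D)$, and let $a^K$ vary while $v$ is held fixed. For almost every $a^K$, it follows that $\Delta(a^K)\varrho_f(0)$ is a constant, independent of $f$, times the integral of $f$ over the polytope of hives on the polygon. The first quantity is continuous in $a^K$, by the bound in the proof of Lemma~\ref{lem:gauge} applied to the other $K-1$ sides. For $f=1$ it is positive at the given $a^K$. So this $a^K$ is interior to the convex set on which the polytope is nonempty, and there the integral is continuous too. The identity therefore holds at $a^K$. The laws have compact support, so their moments determine them.
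\end{proof}

\begin{cor}\label{cor:clt}
Fix $K\ge K_0(\delta)$ and a triangulation. Suppose that $L^{-1}$ and the measures $\mu_{a^i}$ converge as $n\to\infty$. Take a uniformly random integer hive, or a uniformly random real hive with simple boundary spectra. Then each $\mu_{a^D}$ converges in probability to a deterministic measure. The variables $p_k(D)-\mathbf Ep_k(D)$ converge jointly, in law and in moments, to a Gaussian family. In the real setting the same holds for the centered traces of all words in $X_1,\dots,X_K$ given $\sum X_i=0$, and their normalized traces converge to constants.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, the means divided by $n$ converge, the covariances converge, and the cumulants of order at least three tend to zero. For real hives use Lemma~\ref{lem:real}.
\end{proof}

\subsection{Convergence to the Gaussian free field}

Consider the fan triangulation, whose diagonals are $D_m=\{1,\dots,m\}$. Put $\tau_m=(v_1+\dots+v_m)/v$ and
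$$y^m=\frac{a^{D_m}}{\sqrt{v\tau_m(1-\tau_m)}}.$$
For $s\in\R$ choose $m=m(s)$ so that $\tau_m$ is nearest to $e^{2s}/(1+e^{2s})$. Let $\mathsf T_k$ be the Chebyshev polynomial with $\mathsf T_k(\cos\vartheta)=\cos k\vartheta$. Let $\mathsf Y_k(s)$ be $\sum_j\mathsf T_k(y^m_j/2)$ minus its mean. Note that $\mathsf Y_1=0$, since the boundary fixes the sum of the entries on each diagonal.

\begin{thm}\label{thm:gff}
Let $n\to\infty$ and $K\to\infty$ with $K\le n$ and $\delta$ fixed. Take a uniformly random integer hive, or a uniformly random real hive with simple boundary spectra. No convergence of the boundary data is assumed. Then $(\mathsf Y_k(s))_{k\ge2,\,s\in\R}$ converges in finite dimensional distributions to the centered Gaussian family with
$$\mathrm{Cov}\big(\mathsf Y_k(s),\mathsf Y_l(s')\big)=\mathbf 1_{k=l}\,\frac k4\,e^{-k|s-s'|}.$$
\end{thm}
\begin{proof}
The bounds of Theorem~\ref{thm:main} are uniform in $K$, so the cumulants of order at least three tend to zero. By (\ref{eq:HV}), the expression (\ref{eq:c}) changes by $O_d(K^{-1/2})$ if every $H_\V^0$ is replaced by $-\frac12\tau_\V(m_2-m_1^2)$.

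These are exactly the series for independent traceless GUE matrices of variances $v_i/v$. For such matrices $W=0$, the Fourier integral is a GUE integral of a polynomial, and its restriction to $[-R,R]^n$ makes an exponentially small error. So the proof of Theorem~\ref{thm:main} identifies the modified expression with the leading covariance for these matrices, conditioned to have sum zero. Their partial sums form a traceless Hermitian Brownian bridge at the times $\tau_m$.

After standardization, the entries of the bridge at parameters $s$ and $s'$ have correlation tending to $e^{-|s-s'|}$. For GUE matrices with this correlation, the limiting covariance of the Chebyshev traces is the stated one \cite{Bor}. Removing the trace shifts the matrix by a scalar of order $1/n$. This changes the statistics with $k\ge2$ by $o(1)$ in $L^2$, because $\int\mathsf T_k'(x/2)\,d\sigma(x)=0$.
\end{proof}

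To read this as a statement about a surface, let $\mathsf h(s,\vartheta)$ be the number of entries of $y^{m(s)}$ above $2\cos\vartheta$. For entries in $[-2,2]$, integration by parts turns $\mathsf Y_k(s)/k$ into the centered coefficient $\int_0^\pi\mathsf h\sin k\vartheta\,d\vartheta$. The corresponding coefficients of the Dirichlet Gaussian free field on the strip $\R\times(0,\pi)$ have covariance $\mathbf 1_{k=l}\frac\pi{4k}e^{-k|s-s'|}$. Theorem~\ref{thm:gff} thus says that, tested against polynomials, $\sqrt\pi$ times the centered counting function converges to this field with its first mode removed.

The proof also shows that the limit in Corollary~\ref{cor:clt} is not trivial. If $D$ cuts off a fraction $\tau$ of the total variance $v$, then the limiting variance of $p_2(D)$ is $2\tau^2(1-\tau)^2+O(K^{-1/2})$.

\end{document}
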